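\documentclass[11pt,oneside]{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\erfc}{erfc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The exact rate of relaxation of an inert particle under gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
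\maketitle

\begin{abstract}
We study a massive particle that falls under constant acceleration $g$ and is pushed upward by the local time of its collisions with a Brownian particle. The velocity and the gap are known to converge exponentially fast to a product distribution, at an unspecified rate. We find the exact rate $\kappa(g)$ for every $g>0$, and an expansion of the transition probabilities in total variation to all exponential orders. The exponents are the zeros of an entire function defined by an ordinary differential equation with Airy function coefficients. We prove cutoff from distant starting points, at an explicit time and with a bounded window. We also show that $\kappa(g)/g$ tends, as $g\to0$, to a constant $1.3548\ldots$ given by the zeros of the complementary error function, and that $\kappa(g)=1+1/(2g^2)+O(g^{-4})$ as $g\to\infty$.
\end{abstract}

\noindent\textbf{Keywords and phrases:} inert drift, local time, spectral gap, Airy functions, cutoff.\\
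\textbf{AMS 2020 subject classifications:} Primary 60J65; secondary 60J55, 60J35.

\section{Introduction}

We will determine how fast a heavy (inert) particle, bouncing under gravity on top of a Brownian particle, approaches equilibrium. The lower particle is reflected by the upper one. The upper particle falls freely between collisions and gains velocity equal to the collision local time.

Let $V$ be the velocity of the inert particle, $H\ge0$ the gap between the particles, and $g>0$ the gravitational acceleration. The process $Z=(V,H)$ takes values in $\HH=\mathbb R\times[0,\infty)$ and solves
\begin{equation}\label{sde}
\begin{cases}
dV_t=dL_t-g\,dt,\\
dH_t=-dB_t+V_t\,dt+dL_t.
\end{cases}
\end{equation}
Here $B$ is a standard Brownian motion, and $L$ is continuous and non-decreasing, starts at $0$, and grows only when $H=0$.

Knight \cite{Kn} introduced the model with $g=0$, in which the inert particle escapes. Banerjee, Burdzy and Duarte \cite{BBD} added gravitation. Their main theorem says that the law of $Z_t$ converges in total variation to
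\[
\mu(dv,dh)=\frac{2g}{\sqrt\pi}\,e^{-2gh-(v+g)^2}\,dv\,dh,
\]
and gives no rate. Banerjee and Brown \cite{BB} proved exponential convergence for a variant with viscosity. Banerjee, Budhiraja and Estevez \cite[Thm.~2.5]{BBE} proved it for a system with $N$ Brownian particles, which is \eqref{sde} up to a change of sign when $N=1$. Their exponent is not identified, and we know of no sharper result for \eqref{sde}. Other processes with inert drift are studied in \cite{BBCH,Wh}.

We solve the eigenvalue problem for \eqref{sde} by reducing it to an ordinary differential equation. Between collisions the gap is a Brownian motion with parabolic drift, whose connection with Airy functions is classical; see Groeneboom \cite{Gr}, Salminen \cite{Sal}, and, for our sign of the drift, Martin-L\"of \cite{ML}. The new step is to superpose Airy solutions along three rays in the complex plane so that the oblique boundary condition holds. Since $V$ can increase only on the boundary, we can then show that there are no other eigenfunctions.

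The dependence on $g$ is perhaps unexpected. For large $g$ the particles stay close, and $V+g$ resembles an Ornstein--Uhlenbeck process with rate $1$. The true rate approaches $1$ from above, so it is not monotone in $g$. For small $g$ the inert particle makes long flights, and the approach to equilibrium is a damped oscillation. The limiting equation in that regime involves the complementary error function, as does the spectrum of the Gaussian zigzag process found by Bierkens and Verduyn Lunel \cite{BVL}.

Section \ref{sec:main} states the results. Sections \ref{sec:gir} and \ref{sec:est} contain probabilistic preliminaries. We construct the eigenfunctions in Section \ref{sec:airy}, and prove the expansion and cutoff in Section \ref{sec:spec}. Sections \ref{sec:weak} and \ref{sec:strong} treat small and large $g$.

\section{Main results}\label{sec:main}

Write $P_t(z,\cdot)$ for the law of $Z_t$ when $Z_0=z=(v,h)$, and let
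\[
d(t,z)=\sup_S|P_t(z,S)-\mu(S)|.
\]
For $\lambda\in\mathbb C$ put
\[
\gamma=(2g)^{2/3},\qquad \nu=2\lambda/\gamma,\qquad A_\pm=\tfrac12(\Ai\pm i\Bi),
\]
where $\Ai$ and $\Bi$ are the Airy functions. Let $y_\pm$ be the solution, in the quadrant $Q_\pm=\{\Re k\ge0,\ \pm\Im k\ge0\}$, of
\begin{equation}\label{ode}
y''+\Big(2\frac{A_\pm'}{A_\pm}-\gamma\Big)y'+\nu y=0,\qquad
y(k)\sim k^{-\lambda/2}e^{-\nu\sqrt k}\quad\text{as }k\to\pm i\infty .
\end{equation}
Define
\begin{equation}\label{defD}
D(\lambda)=\lim_{k\to+\infty}\Delta(k),\qquad
\Delta=-2\pi i\,e^{-\gamma k}A_+A_-\,(y_+'y_--y_+y_-').
\end{equation}
These definitions are justified in Section \ref{sec:airy}. The first theorem says that the zeros of $D$ govern the convergence to $\mu$.

\begin{thm}\label{thm:main}
Let $g>0$.

(i) The function $D$ is entire and has a simple zero at $0$. The set $\Lambda$ of its other zeros is infinite and lies in $\{\Re\lambda<0\}$. Each half-plane $\{\Re\lambda\ge-R\}$ contains finitely many of them.

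(ii) Let $n_\lambda$ be the order of the zero $\lambda$. There are kernels $\Pi_{\lambda,j}$ of finite complex measures such that, for every $R>0$,
\begin{equation}\label{expansion}
P_t(z,\cdot)=\mu+\sum_{\lambda\in\Lambda,\ \Re\lambda\ge-R}\ \sum_{j=0}^{n_\lambda-1}t^je^{\lambda t}\,\Pi_{\lambda,j}(z,\cdot)+O(e^{-Rt})
\end{equation}
in total variation, locally uniformly in $z$.

(iii) Let
\[
\kappa=\kappa(g)=\min_{\lambda\in\Lambda}|\Re\lambda|,\qquad m=\max\{n_\lambda:\lambda\in\Lambda,\ \Re\lambda=-\kappa\}.
\]
For every $z$ outside a closed set of Lebesgue measure zero, there is $C_z$ with
\begin{equation}\label{sharp}
C_z^{-1}(1+t)^{m-1}e^{-\kappa t}\le d(t,z)\le C_z(1+t)^{m-1}e^{-\kappa t},\qquad t\ge0 .
\end{equation}
The upper bound holds for every $z$.
\end{thm}

The second theorem gives the dependence on the starting point. Let
\[
\varrho=\varrho(z)=\sqrt{v^2+2gh},\qquad t_*(z)=\frac{v+\varrho}{g}+\log(1+\varrho).
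\]

\begin{thm}\label{thm:cutoff}
For every $g>0$ there is $C$ such that, for all $r\ge0$,
\[
C^{-1}(1+r)^{m-1}e^{-\kappa r}\le\sup_{z\in\HH}d(t_*(z)+r,z)\le C(1+r)^{m-1}e^{-\kappa r}.
\]
Moreover, $\inf\{d(t,z):z\in\HH,\ 0\le t\le t_*(z)-r\}\to1$ as $r\to\infty$.
\end{thm}

The last theorem gives the dependence on $g$. Let $\kappa_0=\min\{|\Re\zeta|:\erfc\zeta=0\}$. Numerically, the minimum is attained at $\zeta\approx-1.3548\pm1.9915i$; see \cite[\S7.13(ii)]{DLMF}.

\begin{thm}\label{thm:g}
The ratio $\kappa(g)/\min(g,1)$ is bounded above and below by positive constants, and $\kappa(g)\ge g^2/(g+3)^2$ for all $g>0$. Furthermore,
\[
\lim_{g\to0}\frac{\kappa(g)}{g}=\kappa_0,\qquad
\kappa(g)=1+\frac1{2g^2}+O(g^{-4})\quad\text{as }g\to\infty .
\]
For small $g$, the zeros of $D$ with real part $-\kappa$ are not real. For large $g$, there is exactly one such zero, and it is real and simple.
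\end{thm}

\begin{remark}
The exceptional set in Theorem \ref{thm:main}(iii) cannot be removed. For large $g$ there are points $z$ with $d(t,z)=O(e^{-3t/2})$; see Lemma \ref{lem:large}. We do not compute the constants $C$ and $C_z$.
\end{remark}

\begin{remark}
The time $t_*$ can be read off the noiseless system discussed in \cite{BBD}. If $B\equiv0$, the inert particle lands at time $(v+\varrho)/g$ with speed $\varrho$. After that, $V+g$ decays like $e^{-t}$ and needs time about $\log\varrho$ to become of order one.
\end{remark}

From \cite{BBD} we use existence and pathwise uniqueness for \eqref{sde}, hence the strong Markov property, and the fact that $d(t,z)\to0$. We also use the ergodic theorem proved there, which implies that every set of positive $\mu$-measure is visited a.s.

Let $\tau_w=\inf\{t\ge0:V_t=w\}$. If $V_0<w$, then $Z_{\tau_w}=(w,0)$. Skorokhod's formula reads
\begin{equation}\label{skor}
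L_t=\max_{s\le t}\Big(B_s-H_0-\int_0^sV_r\,dr\Big)^+ .
\end{equation}
It\^o's formula reads $df(Z)=\LL f\,dt+\NN f\,dL-\partial_hf\,dB$, where
\[
\LL=\tfrac12\partial_{hh}+v\partial_h-g\partial_v,\qquad \NN f(v)=(\partial_hf+\partial_vf)(v,0).
\]
Constants $C$ may change from line to line.

\section{Change of measure and time reversal}\label{sec:gir}

In this section we remove the drift by Girsanov's theorem, as is also done in \cite{BBE}, and draw two consequences. We allow $g=0$ in the first of them.

Let $B$ be a Brownian motion under $\PP^0$, with running maximum $M$. Put $L=(M-h)^+$, $H=h-B+L$ and $V_t=v+L_t-gt$. Then
\[
\mathcal E_t=\exp\Big(-\int_0^tV\,dB-\frac12\int_0^tV^2ds\Big)
\]
is a martingale, because $V$ grows at most linearly in $M$ \cite[Cor.~3.5.16]{KS}. Under $\mathcal E_t\,d\PP^0$, the pair $(V,H)$ has the law of the solution of \eqref{sde} on $[0,t]$.

\begin{lem}\label{lem:cont}
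Fix $t>0$. The measure $\PP_z(Z_t\in\cdot\,,L_t>0)$ has a density, and is continuous in total variation as a function of $(z,g)\in\HH\times[0,\infty)$.
\end{lem}

\begin{proof}
On $\{L_t>0\}=\{M_t>h\}$ we have $Z_t=(v-h-gt,0)+(M_t,M_t-B_t)$. This is a translate of a fixed random vector which has a density under $\PP^0$. The variable $\mathcal E_t$ is continuous in probability in $(z,g)$ and has mean one, so it is continuous in $L^1(\PP^0)$. Hence so is $\mathcal E_t1_{\{M_t>h\}}$. The lemma follows from the continuity of translations in $L^1(\mathbb R^2)$.
\end{proof}

\begin{lem}\label{lem:rev}
Let $Jf(v,h)=f(-2g-v,h)$. The adjoint of $P_t$ in $L^2(\mu)$ is $JP_tJ$.
\end{lem}

\begin{proof}
Put $U=V+g$. We show that the stationary process is invariant under
\begin{equation}\label{flip}
(U_s,H_s)_{s\le t}\longmapsto(-U_{t-s},H_{t-s})_{s\le t}.
\end{equation}
First take $\PP^0$ with Lebesgue measure as the initial distribution. Then $H$ is a reflected Brownian motion and is reversible. The reversed path has local time $L_t-L_{t-s}$, and $-U_{t-s}=-U_t+(L_t-L_{t-s})-gs$. Given $H$, the variable $-U_t$ has Lebesgue distribution. So this reference measure is invariant under \eqref{flip}.

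Since $-dB=dH-dV-g\,ds$ and $H\,dV=-gH\,ds$, integration by parts shows that the density of the stationary process with respect to the reference measure is a constant times
\[
\exp\Big(-\frac{U_0^2+U_t^2}2-g(H_0+H_t)+g(U_t-U_0)+U_tH_t-U_0H_0+\int_0^t\big(gH_s-\tfrac12U_s^2\big)ds\Big).
\]
This is also invariant under \eqref{flip}.
\end{proof}

\section{Moment and hitting time estimates}\label{sec:est}

We now show that $Z$ returns from infinity faster than any exponential, and locate the time at which it does so. Fix a smooth non-decreasing $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\beta\ge g+2$ let
\[
a=g(\beta-g-1),\qquad W_{\theta,\beta}=e^{\theta\varrho^2+\beta v}\big(1+\chi(v)e^{-vh}\big),\qquad W=W_{1/16,\beta}.
\]
The function $W$ has compact sublevel sets, and $W\ge e^{-4\beta^2}$.

\begin{lem}\label{lem:lyap}
There are $v_*$ and $C$ such that, for every stopping time $\tau\le t$,
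\begin{equation}\label{lyap}
\EE_z[e^{a\tau}W(Z_\tau)]\le W(z)+Ce^{at}.
\end{equation}
The last term can be omitted if $L_\tau=0$, or if $Z$ does not visit $\Gamma=[-v_*,v_*]\times\{0\}$ before $\tau$. Also,
\begin{equation}\label{square}
\EE_zW(Z_t)^2\le CW(z)^2,\qquad \sup_{\tau\le t}\EE_zW(Z_\tau)^2<\infty .
\end{equation}
For fixed $\beta\ge3$, the constants can be chosen independent of $g\in(0,1]$.
\end{lem}

\begin{proof}
Let $\theta\in\{1/16,1/8\}$, $W^0=e^{\theta\varrho^2+\beta v}$ and $W^1=\chi(v)e^{-vh}W^0$. Direct computation gives
\[
\LL W^0=(2g^2\theta^2-g\beta)W^0,\qquad \LL W^1\le(2g^2\theta^2-g\beta+gh)W^1 .
\]
As $hW^1\le W^0$, we get $\LL W_{\theta,\beta}\le-aW_{\theta,\beta}$. Next,
\[
\NN W_{\theta,\beta}=e^{\theta v^2+\beta v}\big[(2\theta(v+g)+\beta)(1+\chi)-v\chi+\chi'\big],
\]
which is negative for $|v|\ge v_*$ if $v_*$ is large. So $\NN W_{\theta,\beta}\le\Xi'$ for a smooth bounded function $\Xi$ with bounded non-negative derivative. Integration by parts gives the pathwise bound
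\[
\int_0^te^{as}\Xi'(V_s)\,dL_s=\int_0^te^{as}\,d\Xi(V_s)+g\int_0^te^{as}\Xi'(V_s)\,ds\le C(1+g/a)e^{at},
\]
and $g/a\le1$. It\^o's formula and Fatou's lemma now give the first two claims for $W_{\theta,\beta}$. For \eqref{square}, apply them to $W_{1/8,2\beta}$, which is comparable to $W^2$.
\end{proof}

\begin{lem}\label{lem:hit}
Let $T_M=\inf\{t\ge0:\varrho(Z_t)\le M\}$. For every real $R\ne0$ and all sufficiently large $M$,
\[
\sup_{z\in\HH}\EE_z\,e^{R(T_M-t_*(z))}<\infty .
\]
\end{lem}

\begin{proof}
Fix $N>\max(R^2/(2g),Rg)$ and let
\[
F=\exp\Big(R\,\frac{v+\varrho}g+R\log\varrho+\frac{Nv}{\varrho^2}\Big).
\]
We have $(v\partial_h-g\partial_v)\varrho=0$ and $\partial_h\varrho=g/\varrho$. So, as $\varrho\to\infty$,
\begin{align*}
\partial_hF/F&=R\varrho^{-1}+O(\varrho^{-2}),\\
\LL F/F&=-R+(R^2/2-gN)\varrho^{-2}+O(\varrho^{-3}),\\
\NN F/F&=\begin{cases}(Rg-N)\varrho^{-2}+O(\varrho^{-3}),&v=-\varrho,\\ 2R/g+O(\varrho^{-1}),&v=\varrho.\end{cases}
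\end{align*}
If $R<0$, then $(\LL+R)F\le0$ and $\NN F\le0$ for large $\varrho$.

If $R>0$, add to $F$ the function $F_1=\chi(v-c)e^{-ch}F$, where $c=5R/g$. For large $\varrho$,
\[
\LL F_1\le\big(\LL F/F+c^2/2-cv-c\,\partial_hF/F\big)F_1\le-RF_1 .
\]
For large positive $v$ we have $\NN(F+F_1)=(4R/g-c+o(1))F<0$. So $F+F_1$ satisfies both inequalities.

In each case we obtain a function $\widetilde F$, comparable to $e^{Rt_*}$ on $\{\varrho\ge M\}$, such that $e^{Rt}\widetilde F(Z_t)$ is a positive supermartingale up to $T_M$. Optional stopping proves the bound when $\varrho(z)>M$. The other case is trivial.
\end{proof}

\section{Solution of the eigenvalue equation}\label{sec:airy}

In this section we construct, for each $\lambda$, a solution of $\LL f=\lambda f$ and $\NN f=0$. We show that $D(\lambda)$ is the coefficient of its rapidly growing part.

We use the following facts from \cite[\S\S9.2, 9.7, 9.9]{DLMF}. We have $A_\pm(k)=e^{\pm\pi i/3}\Ai(ke^{\mp2\pi i/3})$, and $A_\pm$ has no zeros in $\{\pm\Im k\ge0\}$. As $k\to\infty$ in that half-plane,
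\begin{equation}\label{airy}
A_\pm(k)\sim\pm\frac{i}{2\sqrt\pi}k^{-1/4}e^{\frac23k^{3/2}},\qquad
\frac{A_\pm'(k)}{A_\pm(k)}=\sqrt k+O(|k|^{-1}).
\end{equation}
Also $A_+A_-'-A_+'A_-=-i/(2\pi)$. On the positive axis, $\Bi$ is positive and increasing, and
\[
\Ai(k)\sim\frac{1}{2\sqrt\pi}k^{-1/4}e^{-\frac23k^{3/2}},\qquad
\Bi(k)\sim\frac1{\sqrt\pi}k^{-1/4}e^{\frac23k^{3/2}}.
\]
Put $y_0(k)=k^{-\lambda/2}e^{-\nu\sqrt k}$. The next proof follows the usual integral equation method \cite{Ol}.

\begin{lem}\label{lem:ode}
Problem \eqref{ode} has a unique solution. It is entire in $\lambda$ and jointly continuous in $(g,\lambda)$. The function $w=y_\pm/y_0$ satisfies
\begin{equation}\label{west}
|w-1|+|w'|\le C(|\nu|+|\nu|^2)|k|^{-1/4}\le\tfrac12
\quad\text{for }k\in Q_\pm,\ |k|\ge K:=C_0(1+|\nu|)^8 .
\end{equation}
The constants $C,C_0$ depend only on an upper bound for $g$.
\end{lem}

\begin{proof}
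By symmetry it is enough to treat $Q_+$. Let
\[
q=\frac{y_0'}{y_0}=-\frac{\nu}{2\sqrt k}-\frac{\gamma\nu}{4k},\qquad
P=A_+^2y_0^2e^{-\gamma k},\qquad
r=q'+q^2+\Big(2\frac{A_+'}{A_+}-\gamma\Big)q+\nu .
\]
The equation becomes $(Pw')'=-Prw$. By \eqref{airy}, $|r|\le C(|\nu|+|\nu|^2)/|k|$ for $|k|\ge1$. We solve
\begin{equation}\label{volt}
w(k)=1-\int_k^{k+i\infty}\int_{k_1}^{k_1+i\infty}\frac{P(k_2)}{P(k_1)}\,r(k_2)w(k_2)\,dk_2\,dk_1
\end{equation}
among bounded continuous functions on $Q_+\cap\{|k|\ge K\}$ that are holomorphic in the interior.

Write $\eta=\Im k$ and $\eta_j=\Im k_j$. Since $2\Im\sqrt k\ge\eta|k|^{-1/2}$, we have
\[
\partial_\eta\log|P|=-\Im(P'/P)\le\big(C(1+|\nu|)-\eta\big)|k|^{-1/2}.
\]
The integral in $\eta$ of $(C(1+|\nu|)-\eta/2)^+K^{-1/2}$ is bounded. So in \eqref{volt},
\[
\Big|\frac{P(k_2)}{P(k_1)}\Big|\le C\exp\Big(-\frac{\eta_2^2-\eta_1^2}{4|k_2|^{1/2}}\Big).
\]
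The integral of the right side over $\eta_1\in[0,\eta_2]$ is at most
\[
C\min(\eta_2,|k_2|^{1/2}/\eta_2)\le C\eta_2^{-3/4}|k_2|^{7/16}.
\]
Hence the double integral in \eqref{volt} is bounded by
\[
C(|\nu|+|\nu|^2)\|w\|_\infty\int_0^\infty\eta^{-3/4}\max(\eta,|k|)^{-9/16}d\eta
\le C(|\nu|+|\nu|^2)\|w\|_\infty|k|^{-1/4}.
\]
For large $C_0$ the Neumann series therefore converges. Similarly, the inner integral is at most $C(|\nu|+|\nu|^2)|k_1|^{-3/4}$. It equals $w'(k_1)$, and another differentiation gives $(Pw')'=-Prw$. This proves \eqref{west}. The series converges locally uniformly in $(g,\lambda)$, which gives the dependence on the parameters. The solution extends to $Q_+$ because the coefficients of \eqref{ode} are holomorphic there.

For uniqueness, note that the equation for $w$ has polynomially bounded coefficients. So a bounded solution on the imaginary axis has a polynomially bounded derivative. The Wronskian of two solutions is a multiple of $1/P$, which grows faster than any power. Hence two bounded solutions are proportional.
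\end{proof}

In the rest of this section, constants are locally uniform in $\lambda$. In particular, $|y_\pm|+|y_\pm'|\le Ce^{C\sqrt{|k|}}$ on $Q_\pm$. For $k\ge0$ put $\delta=\frac i2(y_+-y_-)$.

\begin{lem}\label{lem:D}
The limit \eqref{defD} exists and equals
\begin{equation}\label{Dint}
D(\lambda)=\Delta(0)+y_+(0)y_-(0)-\gamma\int_0^\infty e^{-\gamma k}y_+y_-\,dk .
\end{equation}
It is entire of finite order and jointly continuous in $(g,\lambda)$, and $D(0)=0$. For $\lambda$ in a given disc we can write $\delta=D(\lambda)\delta_1+\delta_2$, with $\delta_1,\delta_2$ holomorphic in $\lambda$ and locally bounded in $k$, so that
\begin{equation}\label{delta}
\delta_1(k)\Bi(k)\sim\frac{e^{\gamma k}\Ai(k)}{y_0(k)},\qquad
\delta_2(k)=O\big(e^{-\frac43k^{3/2}+C\sqrt k}\big)\qquad(k\to+\infty).
\end{equation}
Both $\delta$ and $\delta'$ are $O(e^{-\frac43k^{3/2}+Ck})$.
\end{lem}

\begin{proof}
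By \eqref{ode},
\[
\Delta'=-2\pi i\,e^{-\gamma k}(A_+A_-'-A_+'A_-)(y_+y_-)'=-e^{-\gamma k}(y_+y_-)' .
\]
This gives \eqref{Dint}, and also $\Delta(k)=D(\lambda)+O(e^{-\gamma k+C\sqrt k})$. By \eqref{west} and Gronwall's inequality on $[0,K]$, we have $|D(\lambda)|\le\exp(C_1(1+|\nu|)^{12})$, with $C_1$ independent of $\lambda$. If $\lambda=0$, then $y_\pm=1$ and $D=0$.

Take a value of $K$ that serves for the whole disc. Since $y_+/y_-\to1$ at $+\infty$, integration of $(y_+/y_-)'$ gives
\[
\delta(k)=y_-(k)\int_k^\infty\frac{\Delta(s)\,e^{\gamma s}}{4\pi A_+(s)A_-(s)\,y_-(s)^2}\,ds,\qquad k\ge K .
\]
Define $\delta_1$ by replacing $\Delta$ with $1$ in this formula, and let $\delta_1=0$ on $[0,K)$. Since $4\pi A_+A_-\sim s^{-1/2}e^{\frac43s^{3/2}}$, we get
\[
\delta_1(k)\sim\tfrac12e^{\gamma k-\frac43k^{3/2}}/y_0(k).
\]
The other estimates follow from the same formula, its derivative, and the bound on $\Delta-D$.
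\end{proof}

Put $p=v/\sqrt\gamma$ and $x=\sqrt\gamma\,h$. Define $f_\lambda(v,h)=e^{-\nu p-px-p^3/3}\phi(p,x)$, where
\begin{equation}\label{contour}
\phi(p,x)=\int_{k_0}^{+\infty}e^{pk}\sum_\pm y_\pm(k)A_\pm(k-x)\,dk
-\sum_\pm\int_{k_0}^{k_0\pm i\infty}e^{pk}y_\pm(k)A_\pm(k-x)\,dk
\end{equation}
and $k_0\ge0$. The sum in the first integral equals
\begin{equation}\label{horiz}
\tfrac12(y_++y_-)(k)\Ai(k-x)+\delta(k)\Bi(k-x).
\end{equation}
So all three integrands decay like $e^{-c|k|^{3/2}}$, locally uniformly for complex $p$ and $x$. Thus $f_\lambda(v,h)$ is entire in $(\lambda,v,h)$. By Cauchy's theorem it does not depend on $k_0$.

\begin{lem}\label{lem:f}
(i) $\LL f_\lambda=\lambda f_\lambda$ and $\NN f_\lambda=0$.

(ii) On $\HH\cap\{v\le0\}$ we have $|f_\lambda|\le Ce^{C\varrho}$. Also $f_\lambda(v,0)\sim|p|^{-\lambda}$ as $v\to-\infty$.

(iii) On $\HH\cap\{v\ge0\}$, for $\lambda$ in a given disc, $f_\lambda=D(\lambda)G_\lambda+\widetilde f_\lambda$, where $G_\lambda$ and $\widetilde f_\lambda$ are holomorphic in $\lambda$. Here $|\widetilde f_\lambda|\le Ce^{C\varrho}$, the function $G_\lambda$ is bounded when $v$ is bounded, and
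\[
G_\lambda(v,0)\sim p^\lambda\exp\big(v^2+2gv+\tfrac43g^2+2\lambda\big)\quad\text{as }v\to+\infty .
\]
\end{lem}

\begin{proof}
(i) Since $\LL=\frac\gamma2(\partial_{xx}+2p\partial_x-\partial_p)$, the two equations become
\[
\phi_p=\phi_{xx}+x\phi,\qquad\text{and}\qquad
\phi_p-(\nu+p^2+\gamma p)\phi+\gamma\phi_x=0\ \text{ at }x=0 .
\]
The first is satisfied by $e^{pk}A_\pm(k-x)$, by the Airy equation. For the second, write $Y=y_\pm A_\pm$. Equation \eqref{ode} says that $Y''-\gamma Y'=(k-\nu)Y-\gamma y_\pm A_\pm'$. So the boundary operator turns each integrand into
\[
e^{pk}\big[(k-\nu-p^2-\gamma p)Y-\gamma y_\pm A_\pm'\big]=\frac{d}{dk}\Big[e^{pk}\big(Y'-(p+\gamma)Y\big)\Big].
\]
The contributions at $k_0$ cancel in \eqref{contour}. Those at infinity vanish, by \eqref{airy}, \eqref{horiz} and the bounds on $\delta$ and $\delta'$.

(ii) Put $\xi=k-x$ and take $k_0=x+p^2=\varrho^2/\gamma$. On the horizontal ray, $e^{p\xi-p^3/3}\le e^{-\frac23|p|^3}$ and $\Bi(\xi)\le\Bi(k)$. By \eqref{horiz}, this ray contributes at most $Ce^{C\varrho-\frac23|p|^3}$ to $|f_\lambda|$.

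On the vertical rays, $\xi=p^2\pm i\eta$. Using \eqref{airy} and $2|\Im\sqrt\xi|\ge\eta|\xi|^{-1/2}$, we get
\begin{equation}\label{vert}
|e^{p\xi-p^3/3}A_\pm(\xi)|\le C(1+|\xi|)^{-1/4}\exp\big(-\eta^2/(4|\xi|^{1/2})\big).
\end{equation}
This gives the bound on $f_\lambda$.

Now let $x=0$, $\eta=s|p|^{1/2}$ and $p\to-\infty$. Then
\[
p\xi-p^3/3+\tfrac23\xi^{3/2}\to-s^2/4,\qquad y_\pm(\xi)/y_0(p^2)\to1 .
\]
Dominated convergence applies by \eqref{vert} and the bound $|y_0'/y_0|\le C|k|^{-1/2}$. So the contribution of each vertical ray to $f_\lambda$ is asymptotic to
\[
e^{-\nu p}y_0(p^2)\,\frac1{2\sqrt\pi}\int_0^\infty e^{-s^2/4}ds=\tfrac12|p|^{-\lambda}.
\]

(iii) Take $k_0=x$ and set
\[
G_\lambda=e^{-\nu p}\int_0^\infty e^{p\xi-p^3/3}\delta_1(x+\xi)\Bi(\xi)\,d\xi .
\]
This is bounded for bounded $p$, since $\Bi(\xi)\le\Bi(x+\xi)$. The vertical rays contribute $O(e^{C\varrho})$. By \eqref{delta}, the rest of the horizontal integral contributes at most
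\[
Ce^{C\varrho}\int_0^\infty\exp\big(p\xi-\tfrac13p^3-\tfrac23\xi^{3/2}+C\sqrt\xi\big)d\xi .
\]
This is also $O(e^{C\varrho})$, because
\begin{equation}\label{cubic}
p\xi-\tfrac13p^3-\tfrac23\xi^{3/2}=-\tfrac13(\sqrt\xi-p)^2(2\sqrt\xi+p).
\end{equation}
Finally, let $x=0$ and $p_1=p+\gamma\to\infty$. By \eqref{cubic}, the measure $e^{p_1\xi-p_1^3/3}\Ai(\xi)\,d\xi$ on $[0,\infty)$ is asymptotically Gaussian, with mass $1$, mean $p_1^2$ and variance $2p_1$. Laplace's method, with \eqref{delta} and the domination provided by \eqref{cubic}, gives
\[
G_\lambda(v,0)\sim e^{-\nu p+(p_1^3-p^3)/3}/y_0(p_1^2).
\]
This is the stated expression, since $\nu\gamma=2\lambda$ and $\gamma^3=4g^2$.
\end{proof}

\section{The spectrum and convergence to stationarity}\label{sec:spec}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:cutoff}. We first show that $f_\lambda$ is the only possible eigenfunction. Call a stopping time $\tau$ \emph{admissible} if $\tau$ and $\max_{t\le\tau}V_t$ are bounded above by constants.

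\begin{lem}\label{lem:uniq}
Let $\Re\lambda>-a$. Let $F$ be a Borel function on $\HH$ such that $F/W$ is bounded on each set $\{v\le w\}$. Then
\begin{equation}\label{mart}
F(z)=\EE_z[e^{-\lambda\tau}F(Z_\tau)]\quad\text{for all $z$ and all admissible }\tau
\end{equation}
if and only if $F$ is a multiple of $f_\lambda$.
\end{lem}

\begin{proof}
The function $f_\lambda$ satisfies \eqref{mart} by Lemma \ref{lem:f}, It\^o's formula, and the uniform integrability given by \eqref{square}.

For the converse, choose $w<-v_*$ with $f_\lambda(w,0)\neq0$. After subtracting a multiple of $f_\lambda$, we may assume $F(w,0)=0$. If $v<w$, then $Z$ does not visit $\Gamma$ before $\tau_w$. So \eqref{mart} with $\tau=t\wedge\tau_w$ and Lemma \ref{lem:lyap} give
\[
|F(z)|\le Ce^{-(a+\Re\lambda)t}W(z)\to0 .
\]
Thus $F=0$ on $\{v<w\}$. It remains to show that whenever this holds for some real $w$, it also holds for a larger one.

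Let $0<\eps<\eps_0$, and let $\tau$ be the exit time of $V$ from $(w-\eps_0,w+\eps)$. Put $s=2\eps_0/g$. If $\tau>2s$, then $H$ vanishes somewhere in $[s,2s]$, for otherwise $V$ would fall by $2\eps_0$. But $H_t\ge-B_t-(|w|+\eps_0)t$ before $\tau$. So, for small $\eps_0$, we have $\tau\le2s$ on the event $\{\max_{[s,2s]}B<-\sqrt s\}$. The probability of this event is positive and does not depend on $s$.

By the Markov property we can therefore fix $\eps_0$ so that $\EE_ze^{2|\lambda|\tau}\le C$ for all $z$ and $\eps$. Apply \eqref{mart} to $t\wedge\tau$ and let $t\to\infty$, using \eqref{square} and the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{band}
F(z)=F(w+\eps,0)\,\EE_z[e^{-\lambda\tau};V_\tau=w+\eps],\qquad w-\eps_0<v<w+\eps .
\end{equation}
Take $z=(w-\eps,0)$, so that the left side is zero. By \eqref{skor}, $V_t\ge w-\eps+B_t-Ct$ before $\tau$. As $\eps\to0$, it follows that $\tau\to0$ in probability, and that $V_\tau=w+\eps$ with probability tending to $1$. So the expectation in \eqref{band} tends to $1$. Hence $F(w+\eps,0)=0$ for small $\eps$, and \eqref{band} shows that $F=0$ on $\{v<w+\eps\}$.
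\end{proof}

Let $\BB$ be the Banach space of complex Borel functions on $\HH$ with $\|F\|_\BB=\sup|F|/W<\infty$. The use of a drift condition to bound the essential spectral radius, in the next proof, is standard; see \cite{Wu}.

\begin{lem}\label{lem:exp}
Let $0<R<a$. The function $D$ has finitely many zeros in $\{\Re\lambda\ge-R\}$. Its only zero in $\{\Re\lambda\ge0\}$ is a simple zero at $0$. The expansion \eqref{expansion} holds in the operator norm on $\BB$. Moreover, $\Pi_{\lambda,n_\lambda-1}(z,\cdot)=f_\lambda(z)\mu_\lambda$, where the $\mu_\lambda$ are linearly independent complex measures.
\end{lem}

\begin{proof}
By \eqref{lyap}, the operators $P_t$ are uniformly bounded on $\BB$. Consider the operator
\[
F\longmapsto1_{\{W(z)\le M\}}\EE_z[F(Z_1);L_1>0].
\]
By Lemma \ref{lem:cont} and \eqref{square}, it maps the unit ball to a bounded equicontinuous family on the compact set $\{W\le M\}$. So it is compact. By Lemma \ref{lem:lyap}, its distance from $P_1$ is at most $e^{-a}+C/M$. Hence the essential spectral radius of $P_1$ is at most $e^{-a}$.

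Let $\Pi$ be the spectral projection of $P_1$ for the spectrum of modulus at least $e^{-R}$. Its range $E$ is finite-dimensional, it commutes with every $P_t$, and $\|P_t(I-\Pi)\|\le Ce^{-Rt}$. The restrictions $P_t|_E$ form a measurable semigroup of invertible matrices. So $P_t|_E=e^{t\GG}$ for a matrix $\GG$, whose eigenvalues have real part at least $-R$.

We next find the Jordan form of $\GG$. Let $\Re\lambda\ge-R$, and let $n\ge0$ be the order of vanishing of $D$ at $\lambda$. Put $f^{(j)}=\partial_\lambda^jf_\lambda/j!$ and $f^{(-1)}=0$. Then $(\LL-\lambda)f^{(j)}=f^{(j-1)}$ and $\NN f^{(j)}=0$. By Lemma \ref{lem:f} and Cauchy's estimates, each $f^{(j)}$ is $O(e^{C\varrho})$ on every set $\{v\le w\}$. Hence $F_j=f^{(j)}$ satisfies
\begin{equation}\label{chain}
F_j(z)=\EE_z\Big[e^{-\lambda\tau}F_j(Z_\tau)-\int_0^\tau e^{-\lambda s}F_{j-1}(Z_s)\,ds\Big]
\end{equation}
for admissible $\tau$. For $j<n$, the growth bound holds on all of $\HH$, so \eqref{chain} also holds for constant $\tau$. Thus $f^{(0)},\dots,f^{(n-1)}$ is a Jordan chain of $\GG$. On the other hand, $f^{(n)}(v,0)$ is asymptotic to a non-zero multiple of $G_\lambda(v,0)$ as $v\to+\infty$. So $f^{(n)}\notin\BB$.

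Any Jordan chain $(F_j)$ of $\GG$ for $\lambda$ satisfies \eqref{chain}, by the strong Markov property. Lemma \ref{lem:uniq} and induction give $F_j=\sum_{i\le j}c_if^{(j-i)}$ with $c_0\ne0$. So the chain has length at most $n$. Therefore $\GG$ has exactly one Jordan block for each zero of $D$ in $\{\Re\lambda\ge-R\}$, of size equal to the order of that zero, and no other blocks.

Since $d(t,z)\to0$, \eqref{square} gives $P_tF\to\mu(F)$ pointwise for $F\in\BB$. Hence the only block with $\Re\lambda\ge0$ has $\lambda=0$ and size one, and it contributes $\mu$. Writing out $e^{t\GG}\Pi$ gives \eqref{expansion}.

The operators on $\BB$ given by kernels form a closed algebra. By Runge's theorem, $\Pi$ is a norm limit of polynomials in $P_1$. Each $\Pi_{\lambda,j}$ is a linear combination of operators $P_t\Pi$, so it is a kernel. The top coefficient $\Pi_{\lambda,n_\lambda-1}$ has range $\mathbb Cf_\lambda$. So it has the stated form, with $\mu_\lambda\ne0$ and $\mu_\lambda P_t=e^{\lambda t}\mu_\lambda$. These relations imply linear independence.
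\end{proof}

We must still exclude the possibility that $\Lambda$ is empty, which would mean that convergence is faster than exponential.

\begin{lem}\label{lem:inf}
The function $D$ has infinitely many zeros.
\end{lem}

\begin{proof}
Let $\lambda>0$ and $v<w$. Letting $t\to\infty$ in \eqref{mart} with $\tau=t\wedge\tau_w$, we get
\[
\EE_{(v,0)}e^{-\lambda\tau_w}=f_\lambda(v,0)/f_\lambda(w,0).
\]
The denominator is non-zero because $f_\lambda(v,0)\ne0$ for very negative $v$. The process $w\mapsto\tau_w$ has independent increments, and the formula shows that it is continuous in probability. So its increments are infinitely divisible \cite[Thm.~9.1]{Sato}.

Let $\psi_N(\lambda)=-\log\EE_{(-N,0)}e^{-\lambda\tau_N}$. Since $D(\lambda)\ne0$, Lemma \ref{lem:f} shows that $D(\lambda)>0$ and
\[
\psi_N(\lambda)=\log D(\lambda)+a_N+b_N\lambda+o(1)\qquad(N\to\infty),
\]
with $a_N,b_N$ independent of $\lambda$. For $N>1$, the difference $\psi_N-\psi_1$ is the Laplace exponent of an infinitely divisible law on $[0,\infty)$. So its $n$-th derivative has sign $(-1)^{n-1}$. Passing to the limit in finite differences gives, for $n\ge2$,
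\begin{equation}\label{levy}
(-1)^{n-1}(\log D)^{(n)}(\lambda)\ge(-1)^{n-1}\psi_1^{(n)}(\lambda)=\int_0^\infty t^ne^{-\lambda t}\,\omega(dt),
\end{equation}
where $\omega$ is the L\'evy measure of $\psi_1$.

Suppose that $D$ has finitely many zeros. By Hadamard's theorem, it is a polynomial times the exponential of a polynomial. For large fixed $n$, the left side of \eqref{levy} is then $O(\lambda^{-n})$ as $\lambda\to\infty$. So $\omega([t,2t])$ is bounded as $t\to0$.

Start $Z$ at $(-1,0)$. By \eqref{skor}, $V_t\ge-1+B_t-(1+g)t$ before $\tau_1$. So $\tau_1$ takes arbitrarily small values, and $\psi_1$ has no drift term. It follows that
\[
\psi_1(\lambda)=\int_0^\infty(1-e^{-\lambda t})\,\omega(dt)=O(\log\lambda).
\]
However, $\tau_1\le t$ requires $L_t\ge2$, while $L_t\le\max_{[0,t]}B+t+gt^2/2$. For small $t$ we thus have $e^{-\psi_1(\lambda)}\le e^{-1/(2t)}+e^{-\lambda t}$. The choice $t=\lambda^{-1/2}$ gives $\psi_1(\lambda)\ge\frac12\sqrt\lambda-\log2$, a contradiction.
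\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We can make $a$ arbitrarily large by increasing $\beta$. So (i) and (ii) follow from Lemmas \ref{lem:D}, \ref{lem:exp} and \ref{lem:inf}. The kernels do not depend on $\beta$ or $R$, by uniqueness of the coefficients of an asymptotic expansion. In particular,
\[
t^{1-m}e^{\kappa t}\big(P_t(z,\cdot)-\mu\big)=\sum_{\Re\lambda=-\kappa,\ n_\lambda=m}e^{it\Im\lambda}f_\lambda(z)\mu_\lambda+o(1)
\]
in total variation, locally uniformly in $z$. This gives the upper bound in \eqref{sharp}.

By linear independence, the norm of the sum is bounded away from zero unless all the $f_\lambda$ in it vanish at $z$. Each $f_\lambda$ is real-analytic and not identically zero, so such points form a closed null set. At all other points we get the lower bound for large $t$. It extends to all $t$ because $d(\cdot,z)$ is non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
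Take $M$ large enough for Lemma \ref{lem:hit} with $R=2\kappa$ and with $R=-1$. Put $X=T_M-t_*(z)$. The upper bound in \eqref{sharp} is uniform on $\{\varrho\le M\}$. We apply it at time $T_M$ when $X\le r$, and use the bound $1$ otherwise. This gives
\[
d(t_*(z)+r,z)\le C\,\EE_z\big[(1+|r-X|)^{m-1}e^{-\kappa(r-X)}\big]\le C(1+r)^{m-1}e^{-\kappa r}\,\EE_z[1+e^{2\kappa X}].
\]
The last expectation is bounded in $z$. The matching lower bound follows from \eqref{sharp} at a single point $z$. Finally, if $t\le t_*(z)-r$, then
\[
d(t,z)\ge\mu(\varrho\le M)-\PP_z(X\le-r)\ge\mu(\varrho\le M)-C_Me^{-r}.
\]
Let $r\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Weak gravitation}\label{sec:weak}

We first find the limit of $D$ on the scale $\lambda\asymp g$. This alone does not determine the limit of $\kappa(g)/g$, because zeros with large imaginary part might lie closer to the imaginary axis. We rule that out by studying one long flight of the inert particle.

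\begin{lem}\label{lem:erfc}
As $g\to0$, locally uniformly in $\zeta\in\mathbb C$,
\[
D(g\zeta)\to1-\int_0^\infty e^{-r-2\zeta\sqrt r}\,dr=\sqrt\pi\,\zeta e^{\zeta^2}\erfc\zeta .
\]
\end{lem}

\begin{proof}
Here $\nu=\sqrt\gamma\,\zeta\to0$, so $K$ can be taken fixed. By \eqref{west}, $y_\pm(K)\to1$ and $y_\pm'(K)\to0$. By \eqref{ode}, $y_\pm\to1$ in $C^1[0,K]$. So the first two terms of \eqref{Dint} tend to $0$ and $1$. For $r\ge\gamma K$,
\[
(y_+y_-)(r/\gamma)=(1+o(1))(r/\gamma)^{-g\zeta}e^{-2\zeta\sqrt r}.
\]
This tends to $e^{-2\zeta\sqrt r}$ and is bounded by $C(1+r)e^{2|\zeta|\sqrt r}$. Substitute $k=r/\gamma$ in \eqref{Dint} and use dominated convergence.
\end{proof}

We recall Knight's result \cite{Kn} for $g=0$, with a short proof. From $(v,0)$, the velocity is eventually equal to a random value $V_\infty$, and
\begin{equation}\label{knight}
\PP(V_\infty>w)=e^{(v^+)^2-w^2},\qquad w\ge v^+ .
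\end{equation}
Indeed, $V$ is non-decreasing, and it becomes positive by \eqref{skor}. So $H_t\to\infty$ and the collisions stop. The process $e^{V^2-2VH}$ is a local martingale, bounded while $0\le V\le w$. Optional stopping between $\tau_{v^+}$ and $\tau_w$ gives \eqref{knight}.

\begin{lem}\label{lem:flight}
Let $g_n\to0$ and $v_n\to v_\infty\in\mathbb R$. For the process with $g=g_n>0$ started at $(v_n,0)$, there are stopping times $\sigma_n$ with $Z_{\sigma_n}=(0,0)$ such that the law of $g_n\sigma_n$ converges in total variation to that of $2V_\infty$. Here $V_\infty$ has the law \eqref{knight} with $v=v_\infty$.
\end{lem}

\begin{proof}
Fix $\eps\in(0,1)$. For the process with $g=0$ started at $(v_\infty,0)$, choose $t_0$ such that $V_{t_0}=V_\infty$ and $V_{t_0}H_{t_0}>\log(1/\eps)$ with probability greater than $1-\eps$. By Lemma \ref{lem:cont}, there is a continuous probability density $\varphi$, with compact support in $\{v>0,\ vh>\log(1/\eps)\}$, within distance $2\eps$ of the law of $Z_{t_0}$. For large $n$, it is within $3\eps$ of the corresponding law for $(g_n,v_n)$.

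We will use the first visit to $(0,0)$ after $t_0$. The shift $g_nt_0$ tends to zero and does not affect convergence in total variation to a law with a density. By a diagonal argument in $\eps$, it is enough to prove the following. If $Z_0$ has density $\varphi$ and $\sigma^*$ is the hitting time of $(0,0)$, then the distance between the laws of $g\sigma^*$ and $2V_0$ is at most $\eps+o(1)$ as $g\to0$.

\smallskip
\emph{The flight.} Given $Z_0=(v,h)$, the first zero $\sigma$ of $H$ is the time at which $B$ meets the concave curve $h+vt-gt^2/2$. This curve is above $h+vt/2$ for $t\le v/g$. So
\[
\PP(g\sigma<v)\le e^{-vh}\le\eps .
\]
Let $\mathfrak n$ be the standard normal density. The density of $\sigma$ is at most
\[
\frac{h+gt^2/2}{t^{3/2}}\,\mathfrak n(\xi),\qquad \xi=\frac{h+vt-gt^2/2}{\sqrt t}.
\]
This is the classical tangent bound (see \cite{Le}). To prove it, take the line through the points of the curve at times $t<t'$. If $\sigma\in[t,t']$, then $B$ also meets this line for the first time in $[t,t']$. Use the first passage density for a line, and let $t'\downarrow t$.

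Change variables from $(v,t)$ to $(\xi,r)$, where $r=gt$. The joint density of $(H_0,B_\sigma/\sqrt\sigma,g\sigma)$ at $(h,\xi,r)$ is then at most
\[
\Big(\frac12+\frac{gh}{r^2}\Big)\mathfrak n(\xi)\,\varphi\Big(\frac r2+\xi\sqrt{\frac gr}-\frac{gh}r,\,h\Big).
\]
Let $0<r_0<r_1$ bound $v$ on the support of $\varphi$. On $\{r\ge r_0\}$, the displayed function vanishes unless $r\le C(1+|\xi|)$. So it converges there in $L^1$ to the probability density $\frac12\mathfrak n(\xi)\varphi(r/2,h)$. At a cost of $\eps+o(1)$ in total variation, we may assume that the triple has this limiting density.

\smallskip
\emph{The landing.} Fix $(h,\xi)$. For small $g$, the landing velocity
\[
V_\sigma=-r/2+\xi\sqrt{g/r}-gh/r
\]
lies in $[-2r_1,0)$ and is decreasing in $r\in[2r_0,2r_1]$. The remaining time $\sigma^*-\sigma$ has the law of $\tau_0$ under $\PP_{(V_\sigma,0)}$. This law is stochastically increasing in $r$, since $Z$ passes through each $(w,0)$ with $V_\sigma<w<0$. These laws are also tight as $g\to0$, because $V_t\ge V_0+B_t-gt$ before $\tau_0$.

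Represent the remaining time through its quantile function and an independent uniform variable, and condition on that variable too. Then $g\sigma^*=r+e_g(r)$, where $e_g$ is non-decreasing and $\|e_g\|_\infty\to0$. The map $r\mapsto r+e_g(r)$ does not decrease distances. So, if $\psi$ is the conditional density of $r$, then $g\sigma^*$ has a conditional density bounded by
\[
y\longmapsto\sup\{\psi(r):|r-y|\le\|e_g\|_\infty\}.
\]
This tends to $\psi$ in $L^1$, because $\psi$ is continuous with compact support. Integrating over the conditioning variables completes the proof.
\end{proof}

\begin{lem}\label{lem:small}
We have $\kappa(g)/g\to\kappa_0>0$ as $g\to0$. For small $g$, no zero of $D$ with real part $-\kappa$ is real.
\end{lem}

\begin{proof}
Fix $R>0$. We claim that the zeros of $\zeta\mapsto D(g\zeta)$ in $\{\Re\zeta\ge-R\}$ stay bounded as $g\to0$. Otherwise there are $g_n\to0$ and corresponding zeros $\zeta_n$ with $-R\le\Re\zeta_n\le0$ and $|\Im\zeta_n|\to\infty$.

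Take $\beta=R+3$, so that $a\ge g_n(R+1)$ for large $n$. Let $F_n$ be the eigenfunction for $g_n\zeta_n$, with $\|F_n\|_\BB=1$. Stop the martingale $e^{-g_n\zeta_nt}F_n(Z_t)$ on $\Gamma$. Lemma \ref{lem:lyap} gives
\[
|F_n|/W\le\max\big(\max_\Gamma|F_n|/W,\ e^{-g_nt}\big)\quad\text{for every }t .
\]
So $|F_n|=W$ at some point $(v_n,0)\in\Gamma$. We may assume that $v_n$ converges.

Start from $(v_n,0)$ and stop the same martingale at $\sigma_n\wedge(T/g_n)$. By \eqref{square},
\[
e^{-4\beta^2}\le|F_n(v_n,0)|\le\big|\EE[e^{-\zeta_ng_n\sigma_n};\,g_n\sigma_n\le T]\big|+Ce^{RT}\,\PP(g_n\sigma_n>T)^{1/2},
\]
with $C$ independent of $n$ and $T$. The first term on the right tends to $0$, by Lemma \ref{lem:flight} and the Riemann--Lebesgue lemma. By \eqref{knight}, the limit of the second is at most $Ce^{RT-T^2/8}$. This is a contradiction for large $T$, and the claim follows.

The limit in Lemma \ref{lem:erfc} has a simple zero at $0$. Its other zeros are those of $\erfc$, and they are not real. The integral formula shows that they have negative real part, and that only finitely many lie in $\{\Re\zeta\ge-R\}$. Take $R>\kappa_0$. By Hurwitz's theorem, $0$ is the only zero of $D(g\,\cdot)$ in a fixed neighbourhood of $0$ when $g$ is small. The same theorem and the claim now give the lemma.
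\end{proof}

\section{Strong gravitation}\label{sec:strong}

Here we work in $L^2(\mu)$ with the coordinate $u=v+g$. The noise controls the dependence of a function on $h$, and the equation transfers this control to $u$. This is the general idea of hypocoercivity \cite{DMS}. We carry it out in an orthogonal basis in order to get sharp constants.

Let $\GG$ be the generator of $P_t$ in $L^2(\mu)$. Put $\partial_u^*=2u-\partial_u$ and $\partial_h^*=2g-\partial_h$. Let $e_k(u)$ be the normalized Hermite polynomials, and let $\ell_n$ be the Laguerre polynomials evaluated at $2gh$. The products $\ell_ne_k$ form an orthonormal basis, and
\[
\partial_ue_k=\sqrt{2k}\,e_{k-1},\qquad\partial_u^*e_k=\sqrt{2k+2}\,e_{k+1},\qquad
\ell_n|_{h=0}=1,\qquad\partial_h\ell_n=-2g\sum_{i<n}\ell_i .
\]
Write $f_{n,k}=\langle f,\ell_ne_k\rangle$. Coefficients with a negative index are zero. Since $P_t$ is a contraction, the Hermitian form
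\[
\mathcal Q(f,\phi)=-\langle\GG f,\phi\rangle-\langle f,\GG\phi\rangle
\]
is non-negative on the domain of $\GG$. In the next lemma, $b$ plays the role of $\partial_hf$.

\begin{lem}\label{lem:coef}
For $f$ in the domain of $\GG$, there is $b\in L^2(\mu)$ with $\|b\|^2\le\mathcal Q(f,f)$ and
\begin{align}
2g\,f_{n,k}&=b_{n,k}-b_{n-1,k},&&n\ge1,\label{fb}\\
(\GG f)_{n,k}&=\sqrt{k/2}\;b_{n,k-1}+g\sum_{i<n}\big(b_{i,k}+\sqrt{2k+2}\,f_{i,k+1}\big),&&n\ge0.\label{rec}
\end{align}
\end{lem}

\begin{proof}
By It\^o's formula, $\GG\phi=\LL\phi$ for polynomials with $\NN\phi=0$. By Lemma \ref{lem:rev}, polynomials with $\phi_h=\phi_u$ at $h=0$ are in the domain of $\GG^*$, and
\[
\GG^*\phi=J\LL J\phi=-\tfrac12\partial_h^*(\phi_h-\phi_u)-\tfrac12\partial_u^*\phi_h .
\]
If $h^2$ divides $\phi$, both statements apply. In that case $\mathcal Q(f,\phi)=\langle f,\partial_h^*\phi_h\rangle$ and $\mathcal Q(\phi,\phi)=\|\phi_h\|^2$. The Cauchy--Schwarz inequality for $\mathcal Q$ and the Riesz theorem give $b$ with $\|b\|^2\le\mathcal Q(f,f)$ such that
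\[
\langle f,\partial_h^*\psi\rangle=\langle b,\psi\rangle\quad\text{for every polynomial $\psi$ vanishing at }h=0 .
\]
The choice $\psi=(\ell_n-\ell_{n-1})e_k$ gives \eqref{fb}. For polynomials with $\phi_h=\phi_u$ at $h=0$, we also get
\begin{equation}\label{weak}
\langle\GG f,\phi\rangle=-\tfrac12\langle b,\phi_h-\phi_u\rangle-\tfrac12\langle f,\partial_u^*\phi_h\rangle .
\end{equation}
An arbitrary polynomial $\phi$ satisfies this boundary condition after we subtract $(\phi_h-\phi_u)(u,0)\,q_N(h)$, where $q_N=(1-\ell_N)/(2gN)$. Both $q_N$ and $q_N'=N^{-1}\sum_{i<N}\ell_i$ tend to $0$ in $L^2$. So \eqref{weak} holds for all polynomials. Taking $\phi=\ell_ne_k$ gives \eqref{rec}.
\end{proof}

\begin{lem}\label{lem:poinc}
Let $f,b$ be as above and $j\ge1$. Then
\begin{equation}\label{poinc}
\Big\|f-\sum_{k<j}f_{0,k}e_k\Big\|\le\Big(\frac1{\sqrt{2j}}+\frac3{2g}\Big)\|b\|+\frac{\|\GG f\|}g .
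\end{equation}
If $f$ is an eigenfunction, the last term can be omitted. Consequently $\kappa(g)\ge g^2/(g+3)^2$ for every $g>0$.
\end{lem}

\begin{proof}
For $k\ge1$, equation \eqref{rec} at $(1,k-1)$ gives
\[
|f_{0,k}|\le\frac{|b_{0,k-1}|}{\sqrt{2k}}+\frac{|b_{1,k-2}|}{2g}+\frac{|(\GG f)_{1,k-1}|}{g\sqrt{2k}} .
\]
By \eqref{fb}, the part of $f$ with $n\ge1$ has norm at most $\|b\|/g$. This proves \eqref{poinc}.

Suppose $\GG f=\lambda f$. If $|\lambda|\le g\sqrt{2k}$, the last term in the display is at most $|f_{1,k-1}|$, which we bound by \eqref{fb}. Otherwise, \eqref{rec} at $(0,k)$ gives $|f_{0,k}|\le|b_{0,k-1}|/(2g)$. In both cases,
\[
|f_{0,k}|\le\frac{|b_{0,k-1}|}{\sqrt{2k}}+\frac{|b_{0,k-1}|+|b_{1,k-1}|+|b_{1,k-2}|}{2g}.
\]
The second term has $\ell^2$ norm at most $\sqrt5\,\|b\|/(2g)$. Combined with the orthogonal part $n\ge1$, it contributes at most $3\|b\|/(2g)$, as claimed.

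If $\lambda\in\Lambda$ and $f=f_\lambda$, then $f_{0,0}=0$ and $\|b\|^2\le2|\Re\lambda|\,\|f\|^2$. Taking $j=1$ gives $1\le(1+3/g)^2|\Re\lambda|$.
\end{proof}

\begin{lem}\label{lem:large}
For large $g$, the set $\Lambda\cap\{\Re\lambda\ge-3/2\}$ consists of one simple real zero, equal to $-1-1/(2g^2)+O(g^{-4})$. Moreover, $d(t,z)=O(e^{-3t/2})$ for some $z$.
\end{lem}

\begin{proof}
In the first three steps, all constants are independent of $g$.

\smallskip
\emph{Location.} Let $\lambda$ belong to this set, and let $f$ be its eigenfunction with $\|f\|=1$. Then $\|b\|^2\le3$. Lemma \ref{lem:poinc} with $j=2$ gives $\|f-f_{0,1}e_1\|\le0.9$ for large $g$, so $|f_{0,1}|\ge0.4$. Equation \eqref{rec} at $(0,1)$ reads $b_{0,0}=\sqrt2\lambda f_{0,1}$. Hence $\lambda=O(1)$. By \eqref{fb}, $f_{n,k}=O(1/g)$ for $n\ge1$.

The equations at $(0,2)$ and $(1,1)$ give
\[
b_{0,1}=\lambda f_{0,2},\qquad b_{0,1}+2f_{0,2}=O(1/g).
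\]
Since $|\lambda+2|\ge1/2$, it follows that $b_{0,1}=O(1/g)$. Subtracting the equation at $(1,k)$ from that at $(2,k)$ gives
\[
g\big(b_{1,k}+\sqrt{2k+2}\,f_{1,k+1}\big)=\lambda(f_{2,k}-f_{1,k})-\sqrt{k/2}\,(b_{2,k-1}-b_{1,k-1}).
\]
With $k=1$ we obtain $b_{1,1}=O(1/g)$, and so $f_{1,1}=O(g^{-2})$ by \eqref{fb}. With $k=0$ we then obtain $b_{1,0}=O(g^{-2})$. Finally, the equation at $(1,0)$ reads
\[
\lambda\,\frac{b_{1,0}-\sqrt2\lambda f_{0,1}}{2g}=\sqrt2\,g(\lambda+1)f_{0,1}.
\]
Thus $\lambda+1=-\lambda^2/(2g^2)+O(g^{-4})$, which gives the stated value.

\smallskip
\emph{Existence.} Suppose that the set is empty, so that $\kappa>3/2$. We have $W\in L^2(\mu)$ and $\mu(e_1)=0$. By Lemma \ref{lem:exp},
\[
f=\int_0^\infty e^{-\lambda t}P_te_1\,dt
\]
is a real element of $L^2(\mu)$ that depends continuously on $\lambda\in[-3/2,-1/2]$. It satisfies $\GG f=\lambda f-e_1$ and $f_{0,0}=0$. So $\|b\|^2\le3\|f\|^2+2\|f\|$. For large $g$, \eqref{poinc} with $j=2$ then gives $\|b\|\le C(1+|f_{0,1}|)$. The equations at $(0,1)$ and $(1,0)$ yield
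\[
|(\lambda+1)f_{0,1}-1|=\frac{|\lambda f_{1,0}|}{\sqrt2\,g}\le\frac{C(1+|f_{0,1}|)}{g^2}.
\]
For large $g$, this makes $f_{0,1}$ positive at $\lambda=-1/2$, negative at $\lambda=-3/2$, and nowhere zero. That is impossible.

\smallskip
\emph{Simplicity.} Suppose that the set has at least two elements, counted with multiplicity. Then $\GG$ has a two-dimensional invariant subspace of functions of mean zero, on which both eigenvalues are $-1+o(1)$. The trace of $\mathcal Q$ on this subspace is $4+o(1)$. In an orthonormal basis that makes $\GG$ triangular, the off-diagonal entry is bounded because $\mathcal Q\ge0$. So $\GG$ has norm $O(1)$ on the subspace.

Now choose an orthonormal basis whose first element has $f_{0,1}=0$. Apply \eqref{poinc} with $j=2$ to the first element and with $j=1$ to the second. This shows that the trace of $\mathcal Q$ is at least $4+2-o(1)$, a contradiction.

\smallskip
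Since $P_t$ preserves real functions, this unique zero $\lambda$ is real, and $f_\lambda$ is a multiple of a real function. It is continuous and has mean zero, so it vanishes at some $z$. At that point, Lemma \ref{lem:exp} with $R=3/2$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}]
Lemmas \ref{lem:small}, \ref{lem:poinc} and \ref{lem:large} give everything except an upper bound for $\kappa$ on compact subsets of $(0,\infty)$. Since $D$ is jointly continuous in $(g,\lambda)$, Hurwitz's theorem shows that $\kappa$ is upper semicontinuous. It is finite by Lemma \ref{lem:inf}, so it is bounded on compact sets.
\end{proof}

\end{document}
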